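\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\A{\mathrm{A}}
\renewcommand\S{\mathrm{S}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Hol{\mathrm{Hol}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\G{\mathcal{G}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Greedy bases of primitive groups are within a constant factor of optimal\\ (up to a small additive error)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A base for a permutation group can be built greedily, by repeatedly fixing a point in a largest orbit. Blaha proved in 1992 that for a group of degree $n$ and base size $b$ this takes $O(b\log\log n)$ points, and that intransitive groups attain this bound. Cameron conjectured in 1999 that $O(b)$ points suffice for primitive groups. We prove that $O(b+\log\log n)$ points suffice for every finite primitive group. Thus Cameron's conjecture holds up to an additive error of $O(\log\log n)$, and holds as stated whenever $b\geq\log\log n$. We also show that the bound is stable when the choices are only approximately greedy.
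\end{abstract}

\section{Introduction}

Two theorems set the standard for bases of finite permutation groups. A \emph{base} for $G\leq\Sym(\Omega)$ is a sequence of points with trivial pointwise stabiliser, and the \emph{base size} $b(G)$ is the least length of a base. If $G$ has degree $n$ then $b(G)\geq\log|G|/\log n$. The first theorem, conjectured by Pyber~\cite{pyber} and completed by Duyan, Halasi and Mar\'oti~\cite{dhm}, says that for primitive groups this trivial bound is correct up to a constant factor.

The second is algorithmic. Computing $b(G)$ is NP-hard, but a base can be found in polynomial time by always choosing the next point in a largest orbit of the stabiliser of the points already chosen. Write $\G(G)$ for the greatest length of such a \emph{greedy base}. Blaha~\cite{blaha} proved that
\begin{equation}\label{blaha}\tag{$*$}
\G(G)=O\big(b(G)\log\log n\big),
\end{equation}
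and gave intransitive examples showing that this is sharp for each value $b(G)\geq2$. Cameron's Greedy Conjecture~\cite{cameron} asserts that $\G(G)=O(b(G))$ for primitive $G$. In other words, it asks that the greedy algorithm should find the bases whose existence Pyber predicted.

The conjecture has been approached one family at a time. Cameron, del Valle and Roney-Dougal~\cite{cdr} determine the smallest 2-point stabilisers of the symmetric group acting on uniform partitions, and hence the outcome of the first two greedy steps. Del Valle and Roney-Dougal~\cite{dr} use this in proving the conjecture for almost simple groups with socle $\A_m$, apart from the actions on $k$-subsets with $2k<m<4k^2$. Sporadic groups are treated in~\cite{delvalle}, groups of odd order in~\cite{bdr}, and groups of diagonal type in~\cite{hr}. For primitive groups which are not of large base type, every irredundant base has length at most $5\log n$~\cite{kr}. Beyond this we know of no published improvement on~\eqref{blaha} for primitive groups in general. Our main result replaces the product in~\eqref{blaha} by a sum.

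\begin{theorem}\label{main}
There is an absolute constant $C$ such that every primitive permutation group $G$ of degree $n\geq3$ satisfies
$$\G(G)\leq C\left(\frac{\log|G|}{\log n}+\log\log n\right)\leq C\big(b(G)+\log\log n\big).$$
\end{theorem}

\begin{corollary}\label{cor}
Cameron's Greedy Conjecture holds for the class of all primitive groups with $b(G)\geq\log\log n$. In particular, it holds for the primitive groups of order at least $n^{\log\log n}$.
\end{corollary}

\begin{remark}
Blaha's examples show that Theorem~\ref{main} is false without primitivity. The theorem improves the order of magnitude in~\eqref{blaha} for every family of primitive groups with $b(G)\to\infty$. When $b(G)$ is bounded it gives no more than~\eqref{blaha}, and we make no claim that the additive term can be removed.
\end{remark}

When the algorithm is applied to a group in product action, its choices in a single coordinate need not be greedy. To handle this we prove a stronger statement, which allows mistakes and charges for them additively.

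\begin{theorem}\label{mainrobust}
Let $G$ be primitive of degree $n\geq3$, and let $\alpha_0,\alpha_1,\dots$ be any sequence of points. Suppose that the largest orbit of $G_{\alpha_0,\dots,\alpha_{t-1}}$ is $2^{\eps_t}$ times as long as the orbit containing $\alpha_t$, and that $E=\sum_t\eps_t$ is finite. Then the first
$$O\left(\frac{\log|G|}{\log n}+\log\log n+E\right)$$
terms form a base, where the implied constant is absolute.
\end{theorem}

Theorem~\ref{main} is the case $E=0$. The principle behind the proof is that passing to a subgroup of index $N$ adds at most $\log N$ to the total error, however many steps are taken. This lets us study one coordinate of a wreath product in isolation. It then remains to treat the alternating and classical groups from which all large bases come. For most classical actions we use a bound on the order of a linear group with short orbits on both vectors and covectors. The proof depends on the classification of finite simple groups.

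Section~\ref{prelim} sets up the calculus of errors. Sections~\ref{alt} and~\ref{class} deal with alternating and classical groups. We prove Theorem~\ref{mainrobust} for non-affine groups in Section~\ref{nonaff}, and for affine groups in Section~\ref{aff}.

\section{Preliminaries}\label{prelim}

Logarithms are to base $2$. All implied constants are absolute, \emph{bounded} means bounded by an absolute constant, and $c$ denotes a positive absolute constant which may change from line to line. For a group $H$ put $\lambda(H)=\log\log\max\{|H|,4\}$. We write $H_{(\Sigma)}$ for the pointwise stabiliser of $\Sigma$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{dhm}}]\label{dhm}
Let $H$ be a transitive group of degree $n>1$.
\begin{enumerate}
\item[(i)] If $H$ is primitive then $b(H)\leq45\log|H|/\log n+O(1)$.
\item[(ii)] Some colouring of the points with at most $48|H|^{1/n}$ colours is preserved by no non-identity element of $H$.
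\end{enumerate}
\end{theorem}

Let $L\leq\Sym(\Gamma)$. A \emph{run} for $L$ consists of a chain of subgroups
$$L\geq K_0\geq J_0\geq K_1\geq J_1\geq\cdots$$
and points $\alpha_0,\alpha_1,\ldots\in\Gamma$ such that $K_{t+1}=(J_t)_{\alpha_t}$ for all $t$. The \emph{error} of step $t$ is
$$\eps_t=\log|K_{t+1}|-\min_{\beta\in\Gamma}\log|(J_t)_\beta|\geq0.$$
Throughout, $E$ denotes the total error $\sum_t\eps_t$ of the run under discussion, which we assume to be finite. The \emph{length} of the run is the least $t$ with $K_t=1$. A step is \emph{good} if $\eps_t\leq1/4$, so at most $4E$ steps are not good. The run is \emph{exact} if $K_0=L$ and $J_t=K_t$ for all $t$. Theorem~\ref{mainrobust} is thus a bound on the length of exact runs. Any tail of a run is again a run.

The last part of our first lemma is Blaha's argument~\cite{blaha}.

\begin{lemma}\label{basic}
If step $t$ is good and $K_t\neq1$, then $K_{t+1}$ fixes more points than $K_t$. In particular, the run has length at most $\log|K_0|+4E$. If $K_0$ has a base of size $b\geq1$, then the run has length $O(b\lambda(K_0)+E)$.
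\end{lemma}
\begin{proof}
If $J_t=1$ then $K_{t+1}=1$. Otherwise $J_t$ has an orbit of length at least $2$, so the orbit of $\alpha_t$ has length at least $2^{3/4}$, and $J_t$ moves $\alpha_t$. This proves the first two claims.

Put $h_t=\log|K_t|$. Since $J_t$ has a base of size $b$, it has an orbit of length at least $|J_t|^{1/b}$. So a good step with $K_t\neq1$ satisfies both $h_{t+1}\leq(1-1/b)h_t+1/4$ and $h_{t+1}\leq h_t-1$. Using the first inequality if $h_t\geq b/2$ and the second otherwise, we get $h_{t+1}\leq(1-1/(2b))h_t$. The last claim follows.
\end{proof}

\begin{lemma}\label{sub}
Let $M\leq L$. Intersecting every group in a run for $L$ with $M$ gives a run for $M$ with total error at most $E+\log|L:M|$. If the new run has length $\tau$, then the original has length at most $\tau+\log|L:M|+4E$.
\end{lemma}
\begin{proof}
For $K\leq L$ let $\mu(K)=|K:K\cap M|$. This is the length of the $K$-orbit of the coset $M$, so it is monotone in $K$. Hence $|(J_t)_\beta|\leq\mu(K_t)|(J_t\cap M)_\beta|$ for every $\beta$, whereas $|K_{t+1}|=\mu(K_{t+1})|K_{t+1}\cap M|$. The new error at step $t$ is therefore at most
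$$\eps_t+\log\mu(K_t)-\log\mu(K_{t+1}),$$
and the sum telescopes. Finally $|K_\tau|\leq|L:M|$, so Lemma~\ref{basic} gives the last claim.
\end{proof}

Now let $L\leq L_0\wr\S_s$ act on $\Gamma^s$ in product action, where $L_0\leq\Sym(\Gamma)$ and $|\Gamma|\geq2$, and take a run for $L$. Fix a coordinate $i$. Let $K_t^i$ be the group induced on the $i$th copy of $\Gamma$ by the stabiliser of $i$ in $K_t$. Let $J_t^i$ be the group induced there by the subgroup of $J_t$ which fixes $i$ and fixes the restriction of $\alpha_t$ to the other coordinates.

\begin{lemma}\label{product}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] The groups $K_t^i$ and $J_t^i$, with the $i$th entries of the points $\alpha_t$, form a run for $L_0$ with total error at most $E+\log s$. We call it the $i$th \emph{coordinate run}.
\item[(ii)] If every coordinate run has length at most $\tau$, then the original run has length at most $\tau+O(\log s+E)$.
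\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{sub} we may intersect with the stabiliser of $i$, at a cost of $\log s$. Let $J'$ be the subgroup of $J_t$ fixing the restriction of $\alpha_t$ to the other coordinates. If $\beta$ agrees with $\alpha_t$ away from $i$, then $(J_t)_\beta$ is the stabiliser in $J'$ of the $i$th entry of $\beta$. All these stabilisers contain the kernel of the map $J'\to J^i_t$. So the induced groups form a run, and the error of each step does not increase.

(ii) Let $t\geq\tau$ be a good step, and fix $i$. Write $J=J_t$ and $\alpha=\alpha_t$, and let $\beta$ differ from $\alpha$ in coordinate $i$ only. The stabiliser $J_i$ of $i$ acts trivially on the $i$th copy of $\Gamma$, so $J_{i,\alpha}=J_{i,\beta}$. As the step is good,
$$|i^{J_\alpha}|\leq2^{1/4}|i^{J_\beta}|.$$

These two orbits meet only in $i$. Indeed, suppose that $g\in J_\alpha$ and $g'\in J_\beta$ both send $i$ to some $j\neq i$. Then they induce the same bijection between the $i$th and $j$th copies of $\Gamma$. This bijection sends the distinct $i$th entries of $\alpha$ and $\beta$ to their common $j$th entry, which is absurd. Therefore
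$$(1+2^{-1/4})\,|i^{K_{t+1}}|\leq|i^{K_t}|+1,$$
and so $|i^{K_{t+1}}|\leq\frac56|i^{K_t}|$ whenever $|i^{K_t}|\geq2$. After $O(\log s)$ good steps every coordinate is fixed, and the group is trivial.
\end{proof}

Combining Lemmas~\ref{basic} and~\ref{product} gives the following.

\begin{corollary}\label{smallbase}
If $L\leq L_0\wr\S_s$ and $b(L_0)$ is bounded, then every run for $L$ has length $O(\lambda(L_0)+\log s+E)$.
\end{corollary}

\section{Alternating groups}\label{alt}

In this section $T=\A_m$ with $m\geq5$, acting on subsets or on uniform partitions of $[m]=\{1,\dots,m\}$. Given an exact run, the \emph{cells} at time $t$ are the parts of the common refinement of the partitions of $[m]$ determined by $\alpha_0,\dots,\alpha_{t-1}$. We write $Y_t$ for the direct product of the symmetric groups on the cells.

We begin with subsets. Inequality~\eqref{move} below is an approximate form of the comparison of cells used in~\cite[Section 2]{dr}.

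\begin{proposition}\label{subsets}
Let $\Gamma$ be the set of $k$-subsets of $[m]$, where $1\leq k<m/2$. Then every exact run for $T$ has length $O(\log|T|/\log|\Gamma|+E)$.
\end{proposition}
\begin{proof}
Put $B=m/k>2$ and $\theta=2^{1/4}$. Since $|\Gamma|\leq(3B)^k$, it suffices to show that there are $O(B\log m/\log B)$ good steps with $K_{t+1}\neq1$. Consider such a step. No stabiliser $(K_t)_\beta$ is trivial, since the error is less than $1$. So every $(Y_t)_\beta$ contains a transposition and has order $2|(K_t)_\beta|$. Hence the $Y_t$-orbit of $\alpha_t$ is within a factor $\theta$ of the largest.

Let the cells have sizes $n_j$, with maximum $M\geq2$, and let $\alpha_t$ meet them in $k_j$ points. Its $Y_t$-orbit has length $\prod_j\binom{n_j}{k_j}$. Put
$$\rho=\max_j\frac{n_j-k_j}{k_j+1}.$$
Some cell has $k_j<n_j/2$, so $\rho\geq1$. Moving a point of $\alpha_t$ from cell $j$ to a cell attaining the maximum shows that $\rho k_j\leq\theta(n_j-k_j+1)$. (This is trivial if $k_j=0$, or if cell $j$ itself attains the maximum.) Thus for every $j$,
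\begin{equation}\label{move}
\frac{n_j-\rho}{\rho+1}\leq k_j\leq\frac{\theta(n_j+1)}{\rho+\theta}.
\end{equation}
In particular, $k_j\leq\frac56n_j$ whenever $n_j\geq2$. Cells are only ever refined, so each quantity counted in the following cases is monotone along the whole run.

\medskip\noindent\textbf{Case $\rho\geq\max\{6,\sqrt B\}$.} Here $k_j\leq n_j/\sqrt\rho$ for all $j$. So $\sum_jn_j\log n_j$ decreases by at least $\frac k4\log B$. This happens at most $4B\log m/\log B$ times.

\medskip\noindent\textbf{Case $\rho<\max\{6,\sqrt B\}$ and $M\geq4\rho$.} Every cell with $n_j\geq M/2$ has $n_j/(4\rho)\leq k_j\leq\frac56n_j$. So $M$ is multiplied by at most $1-1/(6\rho)$. This happens $O(\sqrt B\log m)$ times.

\medskip\noindent\textbf{Case $M<4\rho$.} Now~\eqref{move} gives $k_j\leq4$ for all $j$. If $\rho>\theta$, then also $k_j<n_j$ for all $j$. So the number of cells increases by at least $k/4$, and this happens at most $4B$ times. If $\rho\leq\theta$, then $M\leq4$ and every cell of size at least $2$ is split. This happens at most three times.

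\medskip\noindent Each of these counts is $O(B\log m/\log B)$, as required.
\end{proof}

We turn to partitions of $[m]$ into $k$ parts of size $l$, where $m=kl$ and $k,l\geq2$. We call these \emph{uniform partitions}. There are at least $k!^{l-1}$ of them, so Theorem~\ref{dhm}(i) shows that
\begin{equation}\label{manyparts}
\text{$\S_m$ has bounded base size on uniform partitions if $m\leq k^9$.}
\end{equation}
In the remaining range, a few uniform partitions can simulate an arbitrary colouring.

\begin{lemma}\label{simulate}
Suppose that $m>k^9$, and let $\chi:[m]\to\Z_k$ be any map. Then there is a bounded set of uniform partitions whose pointwise stabiliser in $\S_m$ preserves $\chi$.
\end{lemma}
\begin{proof}
Call a map to $\Z_k$ \emph{balanced} if it takes each value equally often. Choose a set $R$ of $k^3$ points such that every fibre of $\chi$ has a multiple of $k$ points outside $R$. To do so, remove fewer than $k$ points from each fibre, and then remove monochromatic $k$-sets. On $R'=[m]\setminus R$ choose a map $\chi_1$ which is balanced on every fibre of $\chi$. Then $\chi_2=\chi_1+\chi$ is also balanced on $R'$.

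By~\eqref{manyparts} there are boundedly many balanced maps $\theta_1,\dots,\theta_a$ on $R$ whose partitions form a base for $\Sym(R)$. Put $\theta_0=\theta_1+1$. Consider the uniform partitions of $[m]$ given by $\theta_i\cup\chi_1$ for $0\leq i\leq a$, together with the one given by $\theta_1\cup\chi_2$.

In the common refinement of the first $a+1$ of these, each point of $R$ is a singleton. Indeed, the base separates it from the rest of $R$, and $\theta_0\neq\theta_1$ separates it from $R'$. No point of $R'$ is a singleton. So a permutation fixing all our partitions preserves $R$, and hence fixes $R$ pointwise. It therefore fixes every part of each partition. Thus it preserves $\chi_1$ and $\chi_2$, and so it preserves $\chi$.
\end{proof}

\begin{proposition}\label{partitions}
Every exact run for $T$ on uniform partitions has length $O(\log m+E)$.
\end{proposition}
\begin{proof}
By~\eqref{manyparts} and Lemma~\ref{basic} we may assume that $m>k^9$. We first show that the cells quickly become small.

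Put $\omega_t=|K_t|/|Y_t|$, so that $\omega_t\geq\omega_0=1/2$. For a uniform partition $\beta$, let $Y_t(\beta)$ be the subgroup of $Y_t$ fixing every part of $\beta$. Then
$$|(K_t)_\beta|\leq2\omega_t\,k!\,|Y_t(\beta)|\qquad\text{and}\qquad|K_{t+1}|=\omega_{t+1}|Y_t(\alpha_t)|.$$
Hence the non-negative quantity $\eps_t'=\log|Y_t(\alpha_t)|-\min_\beta\log|Y_t(\beta)|$ satisfies
$$\eps'_t\leq\eps_t+1+\log k!+\log(\omega_t/\omega_{t+1}).$$
Summing, we see that if $\tau\geq E$ then at least half of the first $\tau$ steps have $\eps'_t\leq4+2\log k!\leq2k^2$.

List the points cell by cell and deal them cyclically into $k$ parts. The resulting uniform partition splits every cell as evenly as possible. So if $\eps'_t\leq2k^2$, and $\alpha_t$ splits a cell of size $u$ into pieces of sizes $u_1,\dots,u_k$, then
$$\binom{u}{u_1,\dots,u_k}\geq2^{-2k^2}\,\frac{k^u}{(u+1)^k}.$$
If some $u_i\geq0.9u$, then the left side is at most $2^{u/2}k^{u/10}$. This forces $0.4u\leq2k^2+k\log(u+1)$, and so $u=O(k^2)$. Therefore at some time $\tau=O(\log m+E)$ every cell has size at most $u_0$, where $k^2\leq u_0=O(k^2)$.

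The group $K_\tau$ is an extension of a subgroup of $Y_\tau$ by a subgroup of $\S_k^\tau$. So it has no alternating composition factor of degree greater than $u_0$. By~\cite[Corollary 1.5]{maroti}, a permutation group of degree $a$ with this property has order at most $u_0^{a-1}$. Applying Theorem~\ref{dhm}(ii) to each orbit of $K_\tau$ on $[m]$, we obtain a colouring with $48u_0$ colours which is preserved by no non-identity element of $K_\tau$. This colouring can be encoded by boundedly many maps to $\Z_k$. By Lemma~\ref{simulate}, the group $K_\tau$ has bounded base size on uniform partitions, and Lemma~\ref{basic} completes the proof.
\end{proof}

\section{Classical groups}\label{class}

Throughout this section $X$ is a vector space of dimension $d$ over $\F_q$. Our first lemma is a linear analogue of the bounds for the derived subgroup of a group with small conjugacy classes (see for example~\cite{nvl}). It needs short orbits on both sides, as the group of all transvections with a given centre shows.

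\begin{lemma}\label{twosided}
Let $J\leq\GL(X)$, and suppose that every orbit of $J$ on $X$ and on $X^*$ has length at most $2^w$. Then
$$\log|J|\leq w+9w^2/\log q.$$
\end{lemma}
\begin{proof}
We may assume that $J\neq1$, so that $w\geq1$. We count the $g\in J$ for which $x=g-1$ has rank $j\geq1$. Choose $j+2$ vectors $v_a$ and $j+2$ covectors $\phi_a$, independently and uniformly at random. Say that $g$ is \emph{captured} if the $xv_a$ span the image of $x$, and the $\phi_ax$ span the annihilator of $\ker x$. Each of these conditions fails with probability at most $q^{-2}$. So for some choice at least half of the elements are captured.

A captured element is determined by the $xv_a$ and the $\phi_ax$, since the latter determine $\ker x$, and $X$ is spanned by $\ker x$ and the $v_a$. Each $xv_a$ and each $\phi_ax$ takes at most $2^w$ values as $g$ varies. So the number of elements being counted is at most $2\cdot2^{2w(j+2)}\leq2^{7wj}$.

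Each of these elements fixes a random vector with probability $q^{-j}$. Let $t=\lceil(7w+2)/\log q\rceil$. The expected number of non-identity elements of $J$ fixing $t$ random vectors is at most $\sum_{j\geq1}4^{-j}<1$. Hence $J$ has a base of $t$ vectors, and $|J|\leq2^{wt}$.
\end{proof}

Let $1\leq k\leq d$, and let $M\leq\Sym(\Gamma)$ satisfy $\log|M|=O(d^2\log q)$. We say that $M$ is \emph{$k$-pinning} if the pointwise stabiliser $M_0$ of some bounded subset of $\Gamma$ can be embedded in $\GL(X)$ with the following property. For any $k$ vectors and $k$ covectors, there is a bounded subset of $\Gamma$ whose pointwise stabiliser in $M_0$ fixes all of them.

\begin{proposition}\label{pinning}
If $M$ is $k$-pinning, then every run for $M$ has length $O(d/k+\lambda(M)+E)$.
\end{proposition}
\begin{proof}
Let $1\neq J\leq M$, and let the largest orbit of $J$ on $\Gamma$ have length $2^\gamma$, so that $\gamma\geq1$. Then $J\cap M_0$ has index $2^{O(\gamma)}$ in $J$. Starting from $J\cap M_0$, successively fix $k$ elements of $X\times X^*$, each in a largest orbit of the current stabiliser. By the pinning property, the resulting subgroup $J'$ has index $2^{O(\gamma)}$ in $J$. The lengths of the $k$ chosen orbits are non-increasing, so every orbit of $J'$ on $X\times X^*$ has length $2^{O(\gamma/k)}$. Lemma~\ref{twosided} now gives
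$$\log|J|=O\left(\gamma+\frac{\gamma^2}{k^2\log q}\right),\qquad\text{that is,}\qquad\gamma\geq c\min\left\{\log|J|,\ k\sqrt{\log|J|\log q}\right\}.$$

Put $h_t=\log|K_t|$, and consider a good step with $K_t\neq1$. Either $\log|J_t|\leq h_t/2$, or we apply the above to $J_t$ and note that $h_{t+1}\leq h_t-3\gamma/4$. In both cases the step either multiplies $h_t$ by at most $1-c$, or decreases $\sqrt{h_t}$ by at least $ck\sqrt{\log q}$. The first happens $O(\lambda(M))$ times. The second happens $O(d/k)$ times, since $\sqrt{h_0}=O(d\sqrt{\log q})$.
\end{proof}

Now let $T$ be a simple classical group with natural module $X$. Orthogonal groups of odd dimension and even characteristic are regarded as symplectic groups. Suppose that $T$ is the socle of an almost simple primitive group on $\Gamma$, in a subspace action in the sense of~\cite{ls99}. If $d\geq20$, then up to duality and taking perpendicular spaces $\Gamma$ is one of the following~\cite[Section 4.1]{kl}.
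\begin{enumerate}
\item[(a)] An orbit of $k$-subspaces with $k\leq d/2$. If $X$ carries a form, then these are totally singular, non-degenerate, or non-singular $1$-spaces.
\item[(b)] An orbit of pairs of subspaces of dimensions $k$ and $d-k$, with $k<d/2$ and $T=\mathrm{PSL}_d(q)$.
\item[(c)] The quadratic forms of one type which polarise to a given symplectic form, with $q$ even. Here we put $k=1$.
\end{enumerate}
In each case $\log|T|/\log|\Gamma|$ lies between two constant multiples of $d/k$. By an \emph{isometry} we mean any invertible linear map when $X$ carries no form.

\begin{lemma}\label{scalar}
In case \textup{(a)}, suppose that $d\geq20k$, and let $W\leq X$ have dimension at most $3k$. Then there is a bounded subset of $\Gamma$ such that every isometry fixing its members acts on $W$ as a scalar.
\end{lemma}
\begin{proof}
Choose a subspace $X'$ of dimension $20k$ which contains $W$ and a member $U$ of $\Gamma$, and which is non-degenerate if there is a form. The members of $\Gamma$ inside $X'$ are the subspaces of $X'$ isometric to $U$, and the projective isometry group of $X'$ is transitive on them. By~\cite[Theorem 1.2.1]{kl} this action is primitive, unless $k$ and $q$ are bounded, in which case the group has bounded order. So it has a bounded base, by Theorem~\ref{dhm}(i).

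Every subspace of codimension at least $2$ in $X'$ is fixed pointwise by a non-scalar isometry, namely a transvection, a reflection, a quasi-reflection or a Siegel transformation. So our base spans a subspace of codimension at most $1$, and after adding one more member it spans $X'$. An isometry of $X$ fixing all these members preserves $X'$, and acts on it as a scalar.
\end{proof}

\begin{proposition}\label{subspaces}
In a subspace action, every exact run for $T$ has length
$$O\big(\log|T|/\log|\Gamma|+\lambda(T)+E\big).$$
\end{proposition}
\begin{proof}
If $d<20$ or $d<20k$, then $T$ has bounded base size by Theorem~\ref{dhm}(i), and Lemma~\ref{basic} applies. So assume that $d\geq20k$. We shall prove the bound $O(d/k+\lambda(T)+E)$.

\medskip\noindent\textbf{Case (c).} Two forms with the same polarisation differ by the square of a linear functional. So all such forms make up an affine space of dimension $d$, in which the fixed points of any subgroup form an affine subspace. By Lemma~\ref{basic}, the run has length at most $d+1+4E$.

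\medskip\noindent\textbf{Case (a) with a form.} We show that $T$ is $k$-pinning. Choose vectors with $(v_0,v_0')\neq0$. Apply Lemma~\ref{scalar} to $\langle v_0,v_0'\rangle$, and let $M_0$ be the resulting stabiliser. Each element of $M_0$ has a unique representative in $\GL(X)$ fixing $v_0$, and this gives our embedding. The representative is a similarity fixing $v_0$ and $v_0'$, so it is an isometry. Given vectors $v_1,\dots,v_k$ and covectors $(\,\cdot\,,w_1),\dots,(\,\cdot\,,w_k)$, apply Lemma~\ref{scalar} to the span of $v_0$, the $v_i$ and the $w_i$. The resulting stabiliser in $M_0$ fixes all the given vectors and covectors. Now use Proposition~\ref{pinning}.

\medskip\noindent\textbf{Case (b).} Again $T$ is $k$-pinning. Every $k$-subspace of $X$ is the smaller member of some pair in $\Gamma$, and every $k$-subspace of $X^*$ is the annihilator of the larger member of some pair. So Lemma~\ref{scalar} is available on both $X$ and $X^*$. Choose $v_0\in X$ and $\phi_0\in X^*$ with $\phi_0(v_0)=1$, and let $M_0$ be the stabiliser of a bounded set obtained by applying the lemma to $\langle v_0\rangle$ and to $\langle\phi_0\rangle$. Represent its elements by matrices fixing $v_0$, and hence $\phi_0$. Now apply the lemma to the span of $v_0$ and the given vectors, and to the span of $\phi_0$ and the given covectors.

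\medskip\noindent\textbf{Case (a) with no form.} Here covectors cannot be pinned, so we argue directly. Let $F_t=\alpha_0+\dots+\alpha_{t-1}$, and let $e_t$ be its codimension in $X$. Call step $t$ \emph{transversal} if $\alpha_t\cap F_t=0$. Write $\lambda=\lambda(T)$, and put $e^*=k+2+\lceil\lambda/\log q\rceil$.

Suppose that $e_t\geq e^*$. The group $K_t$ preserves $F_t$ and contains the image of $\SL(X)_{(F_t)}$. So it is transitive on the $k$-subspaces meeting $F_t$ trivially. By a union bound, the other $k$-subspaces make up a proportion at most $q^{k-e_t}\leq2^{-\lambda-2}$ of $\Gamma$. Hence a step which is not transversal has error at least $\lambda$. It follows that the first time $\tau$ with $e_\tau<e^*$ is at most $d/k+E/\lambda$, and that $a\leq E/\lambda$ of the steps before it are not transversal.

The subspaces $U_1,U_2,\dots$ chosen at the transversal steps before time $\tau$ are independent, and $K_\tau$ preserves each of them. Their sum has a complement $Z$ of dimension less than $e^*+ak$. Identify each $U_i$ with $\F_q^k$, and let $D\in\Gamma$ be the diagonal subspace of $\bigoplus_iU_i$. An element of $K_\tau$ fixing $D$ acts by the same matrix on every $U_i$. Cover $U_1+Z$ by $O(a+e^*/k)$ subspaces of dimension at most $3k$ with a non-zero vector in common, and apply Lemma~\ref{scalar} to each. (If there is no transversal step, omit $D$ and $U_1$.) This shows that $b(K_\tau)=O(a+e^*/k)$.

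By Lemma~\ref{basic}, the rest of the run has length
$$O\big((a+e^*/k)\lambda+E\big)=O\left(E+\lambda+\frac{\lambda^2}{k\log q}\right).$$
Since $\lambda\leq\log(d^2\log q)$, we have $\lambda^2=O(d\log q)$, and the result follows.
\end{proof}

By Liebeck and Shalev~\cite[Theorem 1.3]{ls99}, an almost simple primitive group has bounded base size, unless it has alternating socle and acts on subsets or uniform partitions, or has classical socle and is in a subspace action. So Lemma~\ref{basic} and Propositions~\ref{subsets},~\ref{partitions} and~\ref{subspaces} give the following.

\begin{corollary}\label{simple}
Let $T$ be the socle of an almost simple primitive group on $\Gamma$. Then every exact run for $T$ has length $O(\log|T|/\log|\Gamma|+\lambda(T)+E)$.
\end{corollary}

\section{Non-affine groups}\label{nonaff}

From now on $G$ is primitive of degree $n\geq3$, and $\beta(G)=\log|G|/\log n\geq1$. Since $\log\log|G|=\log\beta(G)+\log\log n$, Theorem~\ref{mainrobust} follows once we show that every exact run for $G$ has length
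\begin{equation}\label{goal}\tag{$**$}
O\big(\beta(G)+\lambda(G)+E\big).
\end{equation}
If $G$ is in product action with $s$ coordinates, then $|G|\geq n\geq2^s$, so $\log s\leq\lambda(G)$. We use this without further comment.

\begin{proposition}\label{nonaffine}
If $G$ is not affine, then~\eqref{goal} holds.
\end{proposition}
\begin{proof}
By the O'Nan--Scott Theorem~\cite{lps}, there are a non-abelian simple group $T$ and an integer $s\geq1$ such that $G\leq L\wr\S_s$ in product action on $\Gamma^s$, and one of the following holds.
\begin{enumerate}
\item[(i)] $L$ is almost simple and primitive with socle $T$, and $T^s\leq G$.
\item[(ii)] $L$ is primitive of diagonal type with socle $T^u$, and $T^{us}\leq G$.
\item[(iii)] $L$ is the holomorph $\Hol(T)$ acting on $T$, and $T^s\leq G$.
\end{enumerate}
By Lemma~\ref{product}, it suffices to prove the bound~\eqref{goal} for each coordinate run. These have total error at most $E+\log s$.

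In case (i), let $\Sigma_t$ be the set of $i$th entries of $\alpha_0,\dots,\alpha_{t-1}$. The $i$th factor of $T^s$ acts trivially on the other coordinates, so
$$T_{(\Sigma_t)}\leq J_t^i\leq K_t^i\leq L_{(\Sigma_t)}.$$
Thus intersecting the $i$th coordinate run with $T$ gives an exact run for $T$. Now $\log|L:T|\leq\log|\mathrm{Out}(T)|=O(\lambda(T))$ and $\log|T|/\log|\Gamma|\leq\beta(G)$. So Lemma~\ref{sub} and Corollary~\ref{simple} give the result.

The group $T$ is $2$-generated, so $\Hol(T)$ has base size at most $3$ and order at most $|T|^3$. Hence Lemma~\ref{basic} deals with case (iii).

In case (ii), the normaliser in $L$ of the last simple factor has index at most $u$. Identify $\Gamma$ with $T^{u-1}$ by choosing coset representatives with last entry $1$. This normaliser then lies in $\Hol(T)\wr\S_{u-1}$ in product action. As $\log u\leq\lambda(G)$, Lemma~\ref{sub} and Corollary~\ref{smallbase} complete the proof.
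\end{proof}

\section{Affine groups}\label{aff}

Let $G=V\rtimes G_0$, where $G_0$ is irreducible on the $\F_p$-space $V$. We may assume that the first point chosen is $0$, so we must bound the length of an exact run for $G_0$ on $V$. Choose a $G_0$-invariant decomposition $V=V_1\oplus\dots\oplus V_s$ with $s$ maximal. Then $G_0\leq L\wr\S_s$, where $L$ is the primitive linear group induced on $W=V_1$ by its stabiliser.

We shall use the following form of a theorem of Liebeck and Shalev.

\begin{theorem}[\cite{ls02,ls14}]\label{ls}
There is an absolute constant $C$ such that if $b(L)>C$, then the following holds. For some power $Q$ of $p$ we have $L\leq\Gamma\mathrm{L}_D(Q)$, where $|W|=Q^D$. There is a tensor decomposition $W=W_0\otimes\dots\otimes W_u$ over $\F_Q$, with $u\geq1$, such that
$$L\cap\GL_D(Q)\leq H_0\otimes H_1\otimes\dots\otimes H_u.$$
Here $H_0\leq\GL(W_0)$ has bounded base size. For $i\geq1$, the group $H_i$ is a symmetric group on its fully deleted permutation module, or a classical group over a subfield of $\F_Q$ on its natural module. Moreover $L$ contains the last term of the derived series of $H_i$ for each $i\geq1$.
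\end{theorem}

\begin{lemma}\label{structure}
Either $b(L)$ is bounded, or $L$ has a quasisimple normal subgroup $T$ with $|L:T|<|T/Z(T)|$, such that $W=X\otimes_{\F_q}Y$ with $T$ acting on $X$ alone, and one of the following holds.
\begin{enumerate}
\item[(i)] $T=\A_m$ with $m\geq20$ and $q=p$, the module $X$ is the fully deleted permutation module, and $|Y|\leq m$.
\item[(ii)] $T$ is a classical group with natural module $X$, and $\dim X\geq20\dim Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{dhm}(i) we may assume that $|L|>|W|^{C_1}$, where $C_1$ is a sufficiently large absolute constant. Then Theorem~\ref{ls} applies. Order the factors $W_1,\dots,W_u$ by non-increasing dimension, so that $\dim W_i\leq D^{1/i}$ and $u\leq\log D$. Then
$$\sum_{i\geq2}(\dim W_i)^2\leq D+D^{2/3}\log D=O(D).$$
So the field automorphisms and the groups $H_i$ with $i\neq1$ together contribute a factor $|W|^{O(1)}$ to $|L|$. It follows that $|H_1|\geq|W|^{C_1-O(1)}$.

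Write $W=X\otimes_{\F_q}Y$, where $X$ is the module for $H_1$ over its own field of definition $\F_q$. If $H_1=\S_m$, then $m^m\geq|Y|^{(m-2)(C_1-O(1))}$, which gives the inequalities in (i). If $H_1$ is classical, then $(\dim X)^2\geq(C_1-O(1))\dim X\dim Y$, which gives (ii).

Let $T$ be the last term of the derived series of $H_1$. It is a component of $L$, and $|L:T|\leq|W|^{O(1)}<|T/Z(T)|$. Distinct components commute, so $T$ is normal in $L$.
\end{proof}

In the situation of the lemma, write $q=p^f$. The $\F_q$-linear elements of $L$ form a subgroup of index at most $f$. They normalise the algebra $\mathrm{End}_{\F_q}(X)$ spanned by $T$, so they have the form $x\otimes y$, where $x$ normalises $T$. We need one elementary observation about such elements.

\begin{lemma}\label{tensor}
Suppose that $\dim Y\leq\dim X$. There are three elements of $X\otimes Y$ such that, if $x\otimes y$ fixes all three, then $y$ is a scalar. Moreover, for any $\dim Y$ vectors of $X$ there is an element of $X\otimes Y$ such that, if $x\otimes1$ fixes it, then $x$ fixes those vectors.
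\end{lemma}
\begin{proof}
Identify $X\otimes Y$ with $\mathrm{Hom}(Y^*,X)$, so that $x\otimes y$ sends $v$ to $xvy^\top$. Take $v$ injective, and let $A$ and $B$ generate the algebra $\mathrm{End}(Y^*)$. If $x\otimes y$ fixes $v$, $vA$ and $vB$, then $y^\top$ commutes with $A$ and $B$, and so is a scalar. For the second claim, note that $x\otimes1$ fixes a map exactly when $x$ fixes its image pointwise.
\end{proof}

\begin{proposition}\label{affine}
If $G$ is affine, then~\eqref{goal} holds.
\end{proposition}
\begin{proof}
If $b(L)$ is bounded, then Corollary~\ref{smallbase} applies. So let $T$, $X$ and $Y$ be as in Lemma~\ref{structure}. In the first two cases below we show that every run for $L$ has length $O(\lambda(G)+E)$, which suffices by Lemma~\ref{product}.

\medskip\noindent\textbf{Case $T=\A_m$.} Here $L\leq\S_m\otimes\GL(Y)$, and $\log m=O(\lambda(G))$ since $|W|\geq2^{m-2}$. Let $M$ be the subgroup of $L$ fixing the points $m-1$ and $m$. It has index at most $m^2$.

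As a module for $\S_{m-2}$, the space $X$ is a permutation module $\F_p^{m'}$. To see this when $p\nmid m$, delete the last coordinate of each vector of sum zero, so that $m'=m-1$. When $p\mid m$, choose the representative modulo constants whose last coordinate is zero, and delete the last two coordinates, so that $m'=m-2$. Hence $M\leq\GL(Y)\wr\S_{m'}$ in product action on $Y^{m'}$.

By the first claim of Lemma~\ref{basic}, every run for $\GL(Y)$ on $Y$ has length at most $\dim Y+4E\leq\log m+4E$. Lemmas~\ref{sub} and~\ref{product} now give the result.

\medskip\noindent From here on $T$ is classical. Write $d=\dim X$ and $e=\dim Y$.

\medskip\noindent\textbf{Case $s\geq q^{d/2}$.} Now $d\log q\leq2\lambda(G)$, so it is enough to show that every run for $L$ has length $O(d\log q+E)$.

Suppose first that $e^2\leq d$. The elements of $L$ of the form $x\otimes1$ form a subgroup of index at most $fq^d$. Each good step of a run for this subgroup enlarges the fixed space on $X$, by Lemma~\ref{basic}. So such a run has length at most $d+4E$, and we apply Lemma~\ref{sub}.

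Suppose instead that $e^2>d$. Then $b(L)=O(d/e)=O(\sqrt d)$ by Theorem~\ref{dhm}(i). Since $\sqrt d\,\lambda(L)=O(d\log q)$, we apply Lemma~\ref{basic}.

\medskip\noindent\textbf{Case $s<q^{d/2}$.} We first group the summands $V_i$ according to how the conjugates of $T$ are linked, as in the work on Pyber's conjecture~\cite{dhm}. Put $\bar T=T/Z(T)$. The minimal permutation degree of $\bar T$ is at least $q^{d/2}$ by~\cite[Table 5.2.A]{kl}, so $\bar T$ is not a section of $\S_s$. Let $N$ be the kernel of the action of $G_0$ on the summands. The group induced by $N$ on $V_1$ is normal in $L$, and the quotient is a section of $\S_s$. So this group contains $T$.

Let $T_i$ be the copy of $T$ on $V_i$, and put $N_0=N\cap(T_1\times\dots\times T_s)$. Since $|L:T|<|\bar T|$, the group $\bar T$ is not a section of $N/N_0$. Hence $N_0$ projects onto every $T_i$. By Scott's lemma~\cite{scott}, the image of $N_0$ in $\bar T^s$ is a direct product of full diagonal subgroups, whose supports partition $\{1,\dots,s\}$. We call these supports \emph{strips}. They are permuted transitively by $G_0$, so they have a common size $r$.

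For a strip $S$, let $T_S$ be the derived subgroup of the preimage in $N_0$ of the corresponding diagonal subgroup. Then $T_S$ is a quasisimple subgroup of $G_0$ which acts as $T_i$ on $V_i$ for $i\in S$, and trivially on all other summands. Put $\kappa=re$. Since $|G_0|\geq|\bar T|^{s/r}$ and $n=q^{des}$, we have
\begin{equation}\label{strip}
d/\kappa=O(\beta(G)).
\end{equation}

We apply Lemma~\ref{product} to the decomposition of $V$ into the spaces $V_S=\bigoplus_{i\in S}V_i$. Let $L_S$ be the group induced on $V_S$ by its stabiliser. It is irreducible and normalises $T_S$. By~\eqref{strip}, it remains to show that the coordinate run on $V_S$ has length $O(d/\kappa+\lambda(G)+E)$.

Suppose that $\kappa>d$. The centraliser of $T_S$ in $L_S$ has order at most $r!\,q^{re^2}$, and $r<q^{d/2}$. So $|L_S|\leq q^{O(d^2)}\,r!\,q^{re^2}\leq|V_S|^{O(1)}$. Hence $b(L_S)$ is bounded by Theorem~\ref{dhm}(i), and Lemma~\ref{basic} applies. We may therefore assume that $\kappa\leq d$.

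As $d\geq20$, every automorphism of $\bar T$ lifts to $T$, and twists the $\F_pT$-module $X$ into $X$ or $X^*$. These two $\F_pT$-modules are isomorphic unless $T=\SL(X)$. So we may identify $T_S$ with $T$ and write
$$V_S=(X\otimes Y_1)\oplus(X^*\otimes Y_2).$$
By Clifford's theorem, either $Y_2=0$ and $\dim Y_1=\kappa$, or $T=\SL(X)$ and $\dim Y_1=\dim Y_2=\kappa/2$. Let $M$ be the subgroup of $L_S$ which preserves each summand and is $\F_q$-linear on it. Its index is at most $2f^2$, so by Lemma~\ref{sub} we may intersect the run with $M$. The elements of $M$ are given by triples $(x,y_1,y_2)$, where $x\in\GL(X)$ normalises $T$ and $y_j\in\GL(Y_j)$. Also $\log|M|=O(d^2\log q)$.

By Lemma~\ref{tensor}, there is a set $\Sigma$ of three points of $V_S$ whose pointwise stabiliser has $y_1$ and $y_2$ scalar. We normalise the elements of this stabiliser so that $y_1=1$. Then any $\dim Y_1$ vectors of $X$ can be fixed by fixing one further point.

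Suppose that $T$ preserves a form. Then $Y_2=0$ and $x$ is a similarity. Fixing two vectors with non-zero inner product makes $x$ an isometry, and then covectors can be fixed by fixing vectors. So $M$ is $\kappa$-pinning.

Suppose next that $Y_2\neq0$. Choose $v_0\in X$ and $\phi_0\in X^*$ with $\phi_0(v_0)=1$. Fix a point whose two components, viewed as linear maps, have images containing $v_0$ and $\phi_0$. This forces $y_2=1$. After that, any $\kappa/2$ covectors can also be fixed by fixing one point. So $M$ is $(\kappa/2)$-pinning. In both of these situations, Proposition~\ref{pinning} gives the required bound.

Finally, suppose that $T=\SL(X)$ and $Y_2=0$, so that $V_S=\mathrm{Hom}(Y_1^*,X)$. Write $K_t$, $J_t$ and $\alpha_t$ for the terms of the run on $V_S$. Let $F_t\leq X$ be the sum of the images of $\alpha_0,\dots,\alpha_{t-1}$. Then $J_t$ preserves $F_t$. Moreover $J_t\geq\SL(X)_{(F_t)}$, because the original run is exact and $T_S$ acts trivially on the other strips.

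While $F_t$ has codimension at least $\kappa+3$, the maps which are injective modulo $F_t$ form a single $J_t$-orbit, and this orbit contains at least $7/8$ of all points. So each good step increases $\dim F_t$ by $\kappa$. Hence at some time $\tau=O(d/\kappa+\lambda(G)+E)$ the codimension of $F_\tau$ is at most $\kappa+2$.

An element of $K_\tau$ fixing $\Sigma$ has the form $x\otimes1$, and so $x$ fixes $F_\tau$ pointwise. Three further points suffice to fix a complement of $F_\tau$. Thus $b(K_\tau)\leq6$, and Lemma~\ref{basic} completes the proof.
\end{proof}

Propositions~\ref{nonaffine} and~\ref{affine} together prove Theorem~\ref{mainrobust}, and with it Theorem~\ref{main} and Corollary~\ref{cor}.

\end{document}
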